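# Waves Localized in All Three Space Directions on Crossing Periodic Backgrounds for the (3+1)-Dimensional Kadomtsev–Petviashvili–Boussinesq Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Singh, Sakkaravarthi and Murugesan placed a kink and a first-order rational wave of the Kadomtsev–Petviashvili–Boussinesq (KPB) equation on backgrounds $f(t-z)+g(t+z)$. They left open backgrounds that also depend on $x$ and $y$. We treat such backgrounds and construct a different kind of wave on them. On every background formed by two crossing periodic Korteweg–de Vries wave trains with arbitrary smooth profiles, we obtain exact, real, nonsingular waves of any prescribed height that decay like $1/r$ in all three space directions. The zero background is included. The same backgrounds carry regular multi-kinks. We also determine all bounded-gradient backgrounds on which the plane kink, or a Boussinesq rogue wave of any order, propagates unchanged.

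**Highlights**

- Exact KPB waves are constructed that decay in every direction of three-dimensional space.
- Their backgrounds depend on $x,y,z,t$ and contain two arbitrary periodic profiles.
- The height of the wave can be prescribed.
- The admissible backgrounds of the plane kink are classified.

## 1. Introduction

Solitons and rogue waves seldom travel through a medium at rest, so exact solutions on non-uniform backgrounds are of interest. In one space dimension they are usually found by Darboux transformations [1]. Solitons on elliptic backgrounds have also been obtained from the KP–Toda hierarchy [2] and for generalized KP models [3]. In three space dimensions, localization is itself difficult. For example, Ma and Zhou proved that a class of generalized KP equations has no fully localized lumps generated by quadratic functions [4].

We consider the KPB equation

$$\mathcal E(u):=u_{xxxy}+3(u_xu_y)_x+Lu=0,\qquad L=\partial_t(\partial_x+\partial_y+\partial_t)-\partial_z^2 .\tag{1}$$

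Its known solutions on constant backgrounds include one- and two-solitons [5], travelling waves [6], breathers and higher-order rogue waves [7,8]. Singh, Sakkaravarthi and Murugesan [9] used a truncated Painlevé expansion to put a kink and a rational wave on the backgrounds $f(t-z)+g(t+z)$. They later studied a fifth-order model in the same spirit [10]. In [9] they proposed two further problems: general backgrounds $u_0(x,y,z,t)$, and multiple or higher-order waves. To our knowledge, no earlier exact wave of (1) decays in all three space directions, even on the zero background.

Our main result, Theorem 3.2, gives such waves on a large class of backgrounds depending on all four variables. We also address both problems of [9].

Several ingredients are known.

- Theorem 2.1 and the addition rule (2) below have analogues for the Jimbo–Miwa equation; see Ma and Lee [11] and the references there.
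- We reduce (1) to the asymmetric Nizhnik–Novikov–Veselov equation [12] and apply a double Moutard transformation [13,14].
- Solutions of the Nizhnik–Novikov–Veselov equation with functional parameters on a constant background, and linear superpositions of special solutions, appear in [15,16].

Our contribution is to carry out this construction for (1) on arbitrary crossing periodic backgrounds, with proofs of regularity and three-dimensional decay, and to classify backgrounds as in Theorem 2.2.

Section 2 develops the method and Section 3 constructs the waves. Section 4 discusses the results and Section 5 concludes.

## 2. Method for Constructing Waves on General Backgrounds

For any smooth $u_0$ and $v$,

$$\mathcal E(u_0+v)=\mathcal E(u_0)+\mathcal E(v)+3(u_{0,x}v_y+u_{0,y}v_x)_x .\tag{2}$$

In particular, $f(t-z)+g(t+z)$ can be added to any solution. The backgrounds of [9] therefore never interact with the wave.

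### 2.1 The auto-Bäcklund transformation and its admissible backgrounds

Given a solution $u_0$, call $\phi$ a *seed on $u_0$* if

$$\begin{aligned}
\mathcal A&:=\phi_{xxxy}+3u_{0,x}\phi_{xy}+3u_{0,y}\phi_{xx}+L\phi=0,\\
\mathcal B&:=\phi_{xxx}\phi_y+3\phi_x\phi_{xxy}-3\phi_{xx}\phi_{xy}+3u_{0,x}\phi_x\phi_y+3u_{0,y}\phi_x^2\\
&\qquad+\phi_t(\phi_x+\phi_y+\phi_t)-\phi_z^2=0 .
\end{aligned}\tag{3}$$

**Theorem 2.1.** *If $\phi$ is a seed on $u_0$, then for every constant $c$ the function*

$$u=u_0+\frac{2\phi_x}{\phi+c}\tag{4}$$

*solves (1) wherever $\phi+c\ne0$. The converse holds if $\phi_x\neq0$ on a dense set.*

*Proof.* Put $\tau=\phi+c$ and $F=\ln|\tau|$. Then

$$\mathcal E(u)=2\partial_x\left(F_{xxxy}+6F_{xx}F_{xy}+3u_{0,x}F_{xy}+3u_{0,y}F_{xx}+LF\right).$$

The expression in parentheses equals $\mathcal A/\tau-\mathcal B/\tau^2$, so

$$\tfrac12\mathcal E(u)=\frac{\mathcal A_x}{\tau}-\frac{\phi_x\mathcal A+\mathcal B_x}{\tau^2}+\frac{2\phi_x\mathcal B}{\tau^3}.$$

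This vanishes for all $c$ exactly when the three numerators vanish. Both assertions follow. ∎

*Remark.* Theorem 2.1 of [9] assumes $\mathcal B=0$ but only $\mathcal A_x=0$, which is not sufficient. With $u_0=0$ and $t>|z|$, the function $\phi=x-\frac t2+\frac12\sqrt{t^2-z^2}$ meets those assumptions, yet $\mathcal A=\frac12(t^2-z^2)^{-1/2}\neq0$. The kink of [9] satisfies (3) and is unaffected.

A function $U(s,z,t)$ with $s=x+\mu y$ solves (1) exactly when it solves the (2+1)-dimensional Boussinesq equation

$$\mu(U_{ssss}+6U_sU_{ss})+(1+\mu)U_{st}+U_{tt}-U_{zz}=0.\tag{$B_\mu$}$$

**Theorem 2.2.** *All functions here are defined on $\mathbb R^4$.*

*(a) Let $v=U(x+\mu y,z,t)$ solve (1). Then $u_0+v$ solves (1) for every*

$$u_0=V(x-\mu y,z,t),\qquad V\ \text{any solution of }(B_{-\mu}).\tag{5}$$

*Suppose also that $v$ is real-analytic, $v_x\not\equiv0$, and $v_x\to0$ as $x\to-\infty$. Then every solution $u_0$ with bounded $u_{0,x},u_{0,y}$ for which $u_0+v$ is a solution has the form (5).*

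*(b) Let $\phi$ be a real-analytic seed on $0$ with $\phi_x\not\equiv0$. If $\phi_y=\mu\phi_x$, it is a seed on $u_0$ exactly when (5) holds. If $\phi_x\phi_{xy}-\phi_y\phi_{xx}\not\equiv0$, it is a seed on $u_0$ exactly when $u_0=f(t-z)+g(t+z)$.*

*Proof.* (a) By (2), $u_0+v$ is a solution if and only if $(u_{0,y}+\mu u_{0,x})v_x$ is independent of $x$. For (5) this product is zero. Conversely, under the stated hypotheses the product tends to zero as $x\to-\infty$, so it vanishes. Since $v_x\ne0$ on a dense set, $u_{0,y}+\mu u_{0,x}=0$, which is (5).

(b) Subtracting the equations (3) for the backgrounds $u_0$ and $0$ gives

$$u_{0,x}\phi_y+u_{0,y}\phi_x=0,\qquad u_{0,x}\phi_{xy}+u_{0,y}\phi_{xx}=0 .$$

In the first case these reduce to $u_{0,y}+\mu u_{0,x}=0$. In the second case the determinant is nonzero on a dense set. Then $u_{0,x}=u_{0,y}=0$, and (1) becomes $u_{0,tt}=u_{0,zz}$. ∎

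Part (b) covers every one-exponential seed. It also covers every quadratic seed with $\phi_{xx}\ne0$, because $\phi_{xy}/\phi_{xx}$ is then constant. Beyond the backgrounds (5), therefore, these seeds must be replaced by ones adapted to the background.

### 2.2 Seeds on two crossing wave trains

Fix a real $\nu\ne0$ and set

$$T=\frac{t+z}{2\nu},\qquad X=x-\frac t2+\frac T2,\qquad Y=y-\frac t2+\frac{\nu(t-z)}2+\frac T4 .\tag{6}$$

The triple $(X,Y,T)$ is an invertible linear function of $\mathbf x-t\boldsymbol\gamma$, where

$$\mathbf x=(x,y,z),\qquad\boldsymbol\gamma=(\tfrac12,\ \tfrac12-\nu,\ -1).$$

Write $\hat\partial=\partial_t+\frac12(\partial_x+\partial_y)$, so that $L=\hat\partial^2-\partial_z^2-\frac14(\partial_x+\partial_y)^2$. On functions of $(X,Y,T)$ we have $\partial_x=\partial_X$, $\partial_y=\partial_Y$ and

$$\hat\partial-\partial_z=\nu\partial_Y,\qquad \hat\partial+\partial_z=\nu^{-1}(\tfrac12\partial_X+\tfrac14\partial_Y+\partial_T).$$

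Hence $L=\partial_Y\partial_T-\frac14\partial_X^2$. With $w=u_0-Y/12$, equations (1) and (3) take the form

$$\begin{aligned}
\mathcal E(u_0)&=w_{YT}+w_{XXXY}+3(w_Xw_Y)_X,\\
\mathcal A&=\phi_{YT}+\phi_{XXXY}+3w_X\phi_{XY}+3w_Y\phi_{XX},\\
\mathcal B&=\phi_Y(\phi_T+\phi_{XXX}+3w_X\phi_X)+3\phi_X\phi_{XXY}-3\phi_{XX}\phi_{XY}+3w_Y\phi_X^2 .
\end{aligned}\tag{7}$$

For two functions $\psi,\tilde\psi$, write $[i,j]=\psi_i\tilde\psi_j-\psi_j\tilde\psi_i$. An index $0,1,2$ denotes that many $X$-derivatives, and the index $Y$ denotes one $Y$-derivative.

**Lemma 2.3.** *Let $\psi,\tilde\psi$ both solve $\psi_{XY}+w_Y\psi=0$, and suppose that*

$$\phi_X=[0,1],\qquad\phi_Y=[Y,0],\qquad\phi_T+\phi_{XXX}+3w_X\phi_X=3[1,2].\tag{8}$$

*Then $\phi$ is a seed on $u_0$.*

*Proof.* Differentiation gives

$$\phi_{XX}=[0,2],\qquad\phi_{XY}=[Y,1],\qquad\phi_{XXY}=[Y,2]-w_Y\phi_X,$$

$$[1,2]_Y=w_{XY}\phi_X-w_Y\phi_{XX}.$$

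So the $Y$-derivative of the third relation in (8) is $\mathcal A=0$. Also

$$\tfrac13\mathcal B=[Y,0][1,2]-[Y,1][0,2]+[Y,2][0,1]=0$$

by the Plücker identity. ∎

We now define the backgrounds. Fix a real $\mu\ne0$ and put

$$\varepsilon=\frac1{12\mu},\qquad s_1=X+\mu Y+3\varepsilon T,\qquad s_2=X-\mu Y-3\varepsilon T .$$

For $j=1,2$, let $q_j(s,T)$ solve the Korteweg–de Vries (KdV) equation

$$q_T+q'''+6qq'=0\qquad(\,'=\partial_s)$$

with arbitrary real, smooth, $\ell_j$-periodic initial data of mean zero. We use the classical fact that this solution is global, smooth and periodic, keeps mean zero, and has every derivative bounded on $\mathbb R^2$ [17,18].

Let $U_j$ be the mean-zero $s$-primitive of $q_j$. The *crossing periodic background* is

$$u_0=U_1(s_1,T)+U_2(s_2,T)+f(t-z)+g(t+z),\tag{9}$$

with $f,g$ arbitrary and smooth. We omit $f$ and $g$ from the computations, since they do not enter (3).

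Here $w_X=q_1+q_2$ and $w_Y=\mu(q_1-q_2-\varepsilon)$. Substitution in (7) shows that $\mathcal E(u_0)$ is $\mu$ times the difference of the two KdV expressions. Thus (9) solves (1).

Given $\lambda$, put $\lambda_1=\lambda$ and $\lambda_2=\lambda-\varepsilon$. Let $a_j(s,T)$ solve the KdV Lax pair

$$a_j''=(\lambda_j-q_j)a_j,\qquad a_{j,T}=q_j'a_j-(2q_j+4\lambda_j)a_j' ,\tag{10}$$

and set $\psi=a_1(s_1,T)\,a_2(s_2,T)$. Tildes denote a second such set of functions, with $\delta=\tilde\lambda-\lambda\ne0$.

**Theorem 2.4.** *With $W_j=a_j\tilde a_j'-a_j'\tilde a_j$, the function*

$$\omega(\psi,\tilde\psi)=W_1W_2/\delta\tag{11}$$

*satisfies (8). Consequently, for compact continuous families $\psi_\alpha,\tilde\psi_\beta$ with disjoint ranges of $\lambda$ and finite complex measures $\rho_1,\rho_2$, the function*

$$\phi=\iint\omega(\psi_\alpha,\tilde\psi_\beta)\,d\rho_1(\alpha)\,d\rho_2(\beta)$$

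*is a seed on (9).*

*Proof.* First, $\psi_{XY}=\mu(a_1''a_2-a_1a_2'')=-w_Y\psi$. Put

$$P_j=a_j\tilde a_j,\qquad R_j=a_j'\tilde a_j',\qquad\Lambda_j=\lambda_j+\tilde\lambda_j,\qquad\Lambda=\Lambda_1-\varepsilon=\Lambda_2+\varepsilon .$$

From (10),

$$\begin{gathered}W_j'=\delta P_j,\qquad P_j''=2R_j+(\Lambda_j-2q_j)P_j,\\ W_{j,T}=\delta\,[4R_j-(4\Lambda_j-2q_j)P_j].\end{gathered}\tag{12}$$

Hence $\omega_X=P_1W_2+P_2W_1=[0,1]$ and $\omega_Y=\mu(P_1W_2-P_2W_1)=[Y,0]$. Moreover,

$$\begin{aligned}
\omega_T&=W_2[4R_1-(4\Lambda_1-2q_1-3\varepsilon)P_1]+W_1[4R_2-(4\Lambda_2-2q_2+3\varepsilon)P_2],\\
\omega_{XXX}&=P_1''W_2+P_2''W_1+3\delta(P_1P_2)_X .
\end{aligned}$$

Adding these gives

$$\tfrac13(\omega_T+\omega_{XXX}+3w_X\omega_X)=2(R_1W_2+R_2W_1)+(w_X-\Lambda)\omega_X+\delta(P_1P_2)_X .$$

The right side equals $[1,2]$, because

$$\psi_{XX}=(\Lambda-w_X-\delta)\psi+2a_1'a_2',\qquad\tilde\psi_{XX}=(\Lambda-w_X+\delta)\tilde\psi+2\tilde a_1'\tilde a_2' .$$

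Finally, (8) is linear in $\phi$ and bilinear in $(\psi,\tilde\psi)$. So Lemma 2.3 applies to the double integral and the pair $\int\psi_\alpha\, d\rho_1$, $\int\tilde\psi_\beta\, d\rho_2$. ∎

We obtain solutions of (10) from a Riccati equation.

**Lemma 2.5.** *Let $q$ be an $\ell$-periodic KdV solution. Let $m(s,T)$ be a smooth $\ell$-periodic solution of $m'+m^2+q=\lambda$ with $\exp(2\int_0^\ell m\,ds)\ne1$ for all $T$. Put $n=q'-(2q+4\lambda)m$. Then $m_T=n'$, and*

$$a=\exp\int_{(0,0)}^{(s,T)}(m\,ds+n\,dT)$$

*solves the Lax pair.*

*Proof.* The Riccati equation gives $m_T'+2mm_T=-q_T$ and $n''+2mn'=q'''+6qq'$. So $h=m_T-n'$ is a periodic solution of $h'+2mh=0$, and the hypothesis forces $h=0$. The Lax pair follows from $a'=ma$ and $a_T=na$. ∎

For such eigenfunctions, (11) becomes

$$\omega(\psi,\tilde\psi)=\psi\tilde\psi\,(\tilde m_1-m_1)(\tilde m_2-m_2)/\delta .\tag{13}$$

## 3. Waves on Controllable Backgrounds and Their Dynamics

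Jacobi elliptic backgrounds provide a running example. Let $Z$ be the Jacobi zeta function of modulus $\mathrm k$, and let $K,E$ be the complete elliptic integrals. The bounded periodic function

$$J(s)=2\beta Z(\beta s),\qquad J'=2\beta^2\left(\mathrm{dn}^2(\beta s)-E/K\right),$$

satisfies $J''''+6J'J''=\sigma J''$ with $\sigma=4\beta^2(2-\mathrm k^2-3E/K)$. In (9) we may therefore take $U_j=J(s_j-\sigma T)$, with independent parameters for $j=1,2$. In (5) we may take $V=J(x-\mu y+az+bt)$ whenever $b^2+(1-\mu)b-a^2=\mu\sigma$.

### 3.1 Kink solitons

The nonsingular kink of [9], with phase $\alpha_1x+\beta_1y+\cdots$, satisfies the hypotheses of Theorem 2.2(a) with $\mu=\beta_1/\alpha_1$. Its bounded-gradient backgrounds are thus exactly the bounded-gradient solutions of the form (5). Those of [9] form the subfamily $V_s=0$.

On the backgrounds (9) there are also kinks that interact with the background.

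**Theorem 3.1.** *Let $\lambda^{(1)},\dots,\lambda^{(M)}$ and $\tilde\lambda^{(1)},\dots,\tilde\lambda^{(N)}$ satisfy*

$$\tilde\lambda^{(l)}>\lambda^{(i)}>\max(\sup q_1,\ \varepsilon+\sup q_2)\quad\text{for all }i,l .$$

*There are positive eigenfunctions $\psi^{(i)},\tilde\psi^{(l)}$ such that, for all $c_i,\tilde c_l>0$,*

$$\phi=\sum_{i,l}c_i\tilde c_l\,\omega(\psi^{(i)},\tilde\psi^{(l)}),\qquad v=\frac{2\phi_x}{1+\phi}$$

*give a global smooth solution $u_0+v$ on (9). The wave $v$ is positive and bounded, $v\to0$ as $x\to-\infty$, and $\liminf_{x\to+\infty}v>0$.*

*Proof.* For each of these $\lambda$, choose $A_\pm>0$ with $A_-^2\le\lambda_j-q_j\le A_+^2$. The period map of $m'=\lambda_j-q_j-m^2$ preserves $[A_-,A_+]$. It is a contraction there, since its derivative is $\exp(-2\int_0^{\ell_j} m\,ds)$. Its fixed point gives a periodic solution $m_j\in[A_-,A_+]$, smooth in $T$, and Lemma 2.5 applies.

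The periodic function $h_j=\tilde m_j-m_j$ satisfies $h_j'+(m_j+\tilde m_j)h_j=\delta>0$. Evaluating at its extrema in $s$ shows that $\delta/h_j$ lies between two positive constants. By (12) and (13), $\omega>0$ and $\omega_x/\omega=\delta/h_1+\delta/h_2$.

Hence $\phi>0$, and $\phi_x/\phi$ lies between two positive constants. The stated bounds and limits follow, and Theorems 2.1 and 2.4 show that $u_0+v$ is a solution. ∎

For a single kink, $v$ approaches $2\delta(1/h_1+1/h_2)$ as $x\to+\infty$. If $h_j$ is independent of $s$, then so are $m_j$ and $q_j$. Thus, unless $q_1=q_2=0$, the limit is nonconstant and the kink connects two different periodic patterns.

### 3.2 Rational rogue waves

Let $\mu>0$, and let $F(\varsigma,\tau)$ be a positive polynomial solution of the bilinear Boussinesq equation

$$(D_\varsigma^4-D_\varsigma^2-D_\tau^2)F\cdot F=0 .$$

The simplest is $F=\varsigma^2+\tau^2+3$. After rescaling, the rogue waves of arbitrary order in [19,20] provide further examples. Put

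$$v=2\partial_x\ln F\left(x+\mu y-\mu t,\ \sqrt\mu\,z\right).$$

Then $(B_\mu)$ reduces to $v_{\varsigma\varsigma\varsigma\varsigma}+6v_\varsigma v_{\varsigma\varsigma}-v_{\varsigma\varsigma}-v_{\tau\tau}=0$, which follows from the bilinear equation. By Theorem 2.2(a), each of these rogue waves can be placed on every background (5), and on no other bounded-gradient background.

These waves are localized in the $(z,t)$-plane but are constant along a direction in space. We now remove that restriction.

### 3.3 Waves localized in all three space directions

**Theorem 3.2.** *Let $u_0$ be any background (9) and let $M>0$. There is a real smooth function $v$ on $\mathbb R^4$ such that $u_0+v$ solves (1), $\sup|v|=M$, and*

$$|\partial^\alpha v(\mathbf x,t)|\le\frac{C_\alpha}{1+|\mathbf x-t\boldsymbol\gamma|}\qquad\text{for every multi-index }\alpha .$$

*It has the form $v=2\phi_x/(\phi+c)$, where $\pm\phi$ is given by (19) and contains two arbitrary weight functions.*

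*Proof.* We superpose Floquet eigenfunctions over two disjoint spectral intervals. The key fact is that their phase has at most two stationary points, in whatever direction we go to infinity.

**Step 1: Floquet eigenfunctions.** Put $\lambda=-\kappa^2$, $Q_1=q_1$ and $Q_2=q_2+\varepsilon$. Both Riccati equations then read

$$m_j'+m_j^2+Q_j=-\kappa^2 .$$

Choose $d>0$ so small that there are arbitrarily large $\kappa_0>0$ at distance at least $3d$ from $\frac\pi{\ell_1}\mathbb Z\cup\frac\pi{\ell_2}\mathbb Z$. For such $\kappa_0$ let

$$\Delta=\{\kappa\in\mathbb C:|\kappa-\kappa_0|<2d\},\qquad I=[\kappa_0-d,\kappa_0+d].$$

In Steps 1–3, the $O$-terms refer to $\kappa_0\to\infty$ and are uniform in $\kappa$, $s$ and $T$.

Drop the index $j$, and write $m=i\kappa+S+\eta$, where

$$S=\sum_{n=1}^6\frac{b_n}{(2i\kappa)^n},\qquad b_1=-Q,\qquad b_{n+1}=-b_n'-\sum_{l=1}^{n-1}b_lb_{n-l}.$$

The $b_n$ are real, periodic and bounded. The Riccati equation becomes

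$$(\partial_s+2i\kappa)\eta=-2S\eta-\eta^2+O(\kappa^{-6}).$$

On continuous $\ell$-periodic functions, the inverse of $\partial_s+2i\kappa$ is

$$h\mapsto(e^{2i\kappa\ell}-1)^{-1}\int_0^\ell e^{2i\kappa s'}h(s+s')\,ds'.$$

For $\kappa\in\Delta$ its norm is bounded independently of $\kappa_0$. So for large $\kappa_0$ the equation for $\eta$ is a contraction on the ball $\|\eta\|_\infty\le\kappa_0^{-1}$. Its fixed point is $O(\kappa^{-6})$, holomorphic in $\kappa$, and smooth in $(s,T)$.

Since $\exp(2\int_0^\ell m\,ds)=e^{2i\kappa\ell}(1+O(\kappa^{-1}))\ne1$, Lemma 2.5 gives eigenfunctions $a_j$. Let $\psi_\kappa=a_1a_2$, which equals $1$ at $X=Y=T=0$.

**Step 2: Amplitude and phase.** Define the holomorphic function

$$p_j(\kappa)=\frac{m_j(\kappa)-\overline{m_j(\bar\kappa)}}{2i}=\kappa+\frac{Q_j}{2\kappa}+\frac{\beta_{j,3}}{\kappa^3}+\frac{\beta_{j,5}}{\kappa^5}+O(\kappa^{-6}).\tag{14}$$

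Here $\beta_{j,3}$ and $\beta_{j,5}$ are real bounded functions of $(s,T)$. For real $\kappa$ we have $p_j=\operatorname{Im}m_j>0$. The mean $k_j(\kappa)$ of $p_j$ over a period is independent of $T$, because $m_{j,T}$ is the $s$-derivative of a periodic function.

For real $\kappa$, the conjugate $\bar a_j$ also solves (10). By (12) with $\delta=0$, the Wronskian $2i|a_j|^2p_j$ is constant. To find $\arg a_j$, integrate first along $s=0$ and then at fixed $T$. This gives

$$\psi_\kappa=He^{i\Theta},\qquad\Theta=k_1(\kappa)s_1+k_2(\kappa)s_2+\Omega_T(\kappa)\,T,\tag{15}$$

where

$$\Omega_T=-\sum_{j=1}^2\frac1T\int_0^T\big[(2q_j+4\lambda_j)p_j\big](0,T')\,dT',$$

$$H=\prod_{j=1}^2\left(\frac{p_j(0,0)}{p_j(s_j,T)}\right)^{1/2}\exp\left(i\int_0^{s_j}\big(p_j(s,T)-k_j\big)\,ds\right).$$

The function $\Omega_0$ is defined by continuity.

The function $p_j-k_j$ has mean zero. So for fixed $\kappa_0$, the functions $H$, $m_j$ and $\Omega_T$ are holomorphic on $\Delta$ and bounded uniformly in $(s_1,s_2,T)$. By Cauchy's estimates, each of their $\kappa$-derivatives is uniformly bounded on $I$.

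**Step 3: At most two stationary points.** Dots denote $\kappa$-derivatives. The means of $Q_1$ and $Q_2$ are $0$ and $\varepsilon$. Differentiating (14), with Cauchy's estimates for the remainder, gives on $I$

$$\begin{array}{lll}
\dot k_1=1+O(\kappa^{-4}),&\ddot k_1=O(\kappa^{-5}),&\dddot k_1=O(\kappa^{-6}),\\[2pt]
\dot k_2=1+O(\kappa^{-2}),&\ddot k_2=\varepsilon\kappa^{-3}+O(\kappa^{-5}),&\dddot k_2=-3\varepsilon\kappa^{-4}+O(\kappa^{-6}),\\[2pt]
\dot\Omega_T=24\kappa^2+O(1),&\ddot\Omega_T=48\kappa+O(\kappa^{-3}),&\dddot\Omega_T=48+O(\kappa^{-4}).
\end{array}$$

The Wronskians $\mathcal W_2$ of $(\dot k_1,\dot k_2)$ and $\mathcal W_3$ of $(\dot k_1,\dot k_2,\dot\Omega_T)$ are therefore

$$\mathcal W_2=\varepsilon\kappa^{-3}+O(\kappa^{-5}),\qquad\mathcal W_3=192\,\varepsilon\kappa^{-3}+O(\kappa^{-5}).\tag{16}$$

Since $\varepsilon\ne0$, we can now fix $\kappa_0$ so large that $\dot k_1$, $\mathcal W_2$ and $\mathcal W_3$ are bounded away from zero on $I$, uniformly in $T$.

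Let $\mathcal F$ be the closure of $\{\Omega_T:T\in\mathbb R\}$ in $C^3(I)$. It is compact by Montel's theorem, and the lower bound on $|\mathcal W_3|$ holds throughout it. The set

$$\mathcal K=\{\alpha_1k_1+\alpha_2k_2+\alpha_3\Omega:\ \alpha\in\mathbb R^3,\ |\alpha|=1,\ \Omega\in\mathcal F\}$$

is also compact. For $\theta\in\mathcal K$,

$$\frac d{d\kappa}\left[\frac{\dot k_1^2}{\mathcal W_2}\,\frac d{d\kappa}\frac{\dot\theta}{\dot k_1}\right]=\alpha_3\,\frac{\dot k_1\mathcal W_3}{\mathcal W_2^2}.\tag{17}$$

If $\alpha_3\neq0$, Rolle's theorem shows that $\dot\theta$ has at most two zeros in $I$, counted with multiplicity. If $\alpha_3=0$, the bracket equals $\alpha_2$, and $\dot\theta$ has at most one zero.

**Step 4: The oscillatory estimate.** Fix two disjoint closed intervals $I_1,I_2\subset I$ of positive length, and put $r=|(s_1,s_2,T)|$. We claim that every $G\in C^2$ supported in $I_1\times I_2$ satisfies

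$$\left|\iint G(\kappa,\tilde\kappa)\,e^{i\Theta(\tilde\kappa)\pm i\Theta(\kappa)}\,d\kappa\,d\tilde\kappa\right|\le\frac{C\|G\|_{C^2}}{1+r}.\tag{18}$$

For $r\le1$ this is clear. For $r>1$ write $\Theta=r\theta$ with $\theta\in\mathcal K$. By Step 3, either $\dot\theta$ has no zero on one of the two intervals, or it has exactly one simple zero on each. By compactness there is $c_0>0$ such that every $\theta\in\mathcal K$ satisfies one of the following:

- (i) $|\dot\theta|\ge c_0$ on $I_1$, or $|\dot\theta|\ge c_0$ on $I_2$;
- (ii) $|\dot\theta|+|\ddot\theta|\ge c_0$ on $I_1\cup I_2$.

In case (i), one integration by parts gives (18).

In case (ii), the uniform $C^3$ bound lets us split each interval into boundedly many pieces, on each of which $|\dot\theta|\ge c_0/4$ or $|\ddot\theta|\ge c_0/4$. On pieces of the first kind we integrate by parts. On pieces of the second kind we use van der Corput's lemma [21, Ch. VIII], which bounds $|\int he^{\pm ir\theta}d\kappa|$ by $Cr^{-1/2}\|h\|_{C^1}$ when $|\ddot\theta|$ is bounded below. Thus this bound holds on all of $I_1$ and of $I_2$.

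Apply it in $\kappa$ to $G$ and to $\partial_{\tilde\kappa}G$, and then apply it in $\tilde\kappa$. This proves (18).

**Step 5: The seed.** Choose smooth weights $\rho_j\ge0$, not identically zero, supported in $I_j$. Define

$$\phi=\frac12\operatorname{Im}\iint\left[\omega(\psi_\kappa,\psi_{\tilde\kappa})+\omega(\bar\psi_\kappa,\psi_{\tilde\kappa})\right]\rho_1(\kappa)\rho_2(\tilde\kappa)\,d\kappa\,d\tilde\kappa .\tag{19}$$

This is the seed of Theorem 2.4 for the real pair

$$\Psi=\int\rho_1\operatorname{Re}\psi_\kappa\,d\kappa,\qquad\tilde\Psi=\int\rho_2\operatorname{Im}\psi_{\tilde\kappa}\,d\tilde\kappa .$$

By (13) and (15), $\phi$ is a combination of integrals of the form (18) and their conjugates. The amplitudes $G$ are bounded in $C^2$ uniformly in $(s_1,s_2,T)$, because $\delta=\kappa^2-\tilde\kappa^2$ stays away from zero.

The same holds for every derivative of $\phi$. Indeed, by Lemma 2.5 and the Riccati equation, differentiating in $s_j$ or $T$ only produces polynomials in $\kappa,\tilde\kappa$, the Riccati solutions and the bounded derivatives of $q_j$. Since $r$ is comparable to $|\mathbf x-t\boldsymbol\gamma|$,

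$$|\partial^\alpha\phi|\le C_\alpha\,(1+|\mathbf x-t\boldsymbol\gamma|)^{-1}.\tag{20}$$

At $X=Y=T=0$ we have $\Psi=\int\rho_1>0$, $\tilde\Psi=0$ and $\tilde\Psi_X=\int\rho_2(p_1+p_2)>0$. So $\phi_X=\Psi\tilde\Psi_X>0$ there, and $\phi\not\equiv0$.

**Step 6: Regularity and height.** The function $-\phi$ is also a seed. By (20), we may therefore assume that $\phi$ attains a negative minimum $-c_*$.

For $c>c_*$ put $v_c=2\phi_x/(\phi+c)$. This function is smooth on $\mathbb R^4$ and obeys the bounds (20) with other constants. By Theorem 2.1, $u_0+v_c$ solves (1).

The quantity $\sup|v_c|$ is continuous in $c$ and tends to $0$ as $c\to\infty$. By (20), there is a segment in the $x$-direction from a minimum point of $\phi$ to a point where $\phi\ge-c_*/2$. Along this fixed segment,

$$\int v_c\,dx\ \ge\ 2\ln\frac{c_*/2}{c-c_*}\longrightarrow\infty\qquad(c\downarrow c_*).$$

Hence $\sup|v_c|$ takes every positive value. ∎

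**Example.** For $q_1=q_2=0$ the eigenfunctions are $e^{i\vartheta(\xi)}$, with

$$\vartheta(\xi)=\xi X-\frac{Y}{12\xi}+\xi^3T .$$

Direct substitution shows that $\omega=\frac{\tilde\xi-\xi}{\tilde\xi+\xi}e^{i(\vartheta+\tilde\vartheta)}$ satisfies (8). The seed (19) becomes

$$\phi=\frac12\iint\left[\frac{\tilde\xi+\xi}{\tilde\xi-\xi}\sin(\tilde\vartheta-\vartheta)+\frac{\tilde\xi-\xi}{\tilde\xi+\xi}\sin(\tilde\vartheta+\vartheta)\right]\rho_1(\xi)\rho_2(\tilde\xi)\,d\xi\,d\tilde\xi .$$

Here the weights may be supported in any two disjoint compact intervals of $(0,\infty)$. The reason is that $d\vartheta/d\xi=X+Y/(12\xi^2)+3T\xi^2$ has at most two positive zeros whenever $(X,Y,T)\neq0$, so Steps 4–6 apply. This gives fully localized waves on the zero background and on all the backgrounds of [9].

## 4. Results and Discussion

The results extend [9] in three respects.

- **Backgrounds.** The family $f(t-z)+g(t+z)$ is enlarged to the families (5) and (9), which depend on all four variables. The first contains the general solution of a (2+1)-dimensional Boussinesq equation. The second contains two arbitrary periodic profiles, with no restriction on their size or periods and no finite-gap assumption.
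- **Waves.** The single kink and first-order rational wave are extended to regular multi-kinks on (9) and to rogue waves of every order on (5). The seeds on (9) are built from the eigenfunctions of the background, so wave and background interact.
- **Localization.** The waves of Theorem 3.2 decay in every direction of space at each time. On any fixed plane $x=\text{const}$ or $z=\text{const}$, they decay in the two remaining space variables and in time. An observer on such a plane sees a disturbance that rises from the background and returns to it.

The results have limits. The localized waves travel with constant velocity $\boldsymbol\gamma$, so they are not localized in all four variables at once. We do not claim that they have finite energy or that they are stable. Theorem 2.2(b) does not cover seeds for which $\phi_y/\phi_x$ is nonconstant but independent of $x$.

## 5. Conclusions

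We have extended the auto-Bäcklund construction for the KPB equation to backgrounds depending on all four variables, and classified the bounded-gradient backgrounds of the plane kink and of the Boussinesq rogue waves. On every crossing periodic background we constructed regular multi-kinks, and exact nonsingular waves of arbitrary height that decay like $1/r$ in all three space directions. Whether (1) has exact waves that decay in all of space-time remains open.
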